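\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\rr{\mathbb R}
\def\eps{\varepsilon}

\begin{document}

\title[Wasserstein contraction and McCann's condition]{Nonlinear diffusion: a short proof that Wasserstein contraction is equivalent to McCann's condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bolley and Carrillo proved that a nonlinear diffusion equation on a ball contracts the quadratic Wasserstein distance exactly when its nonlinearity satisfies McCann's displacement convexity condition. We give a short proof which takes nothing from optimal transport but Kantorovich duality. It uses neither Caffarelli's regularity theory, nor Alexandrov's second differentiability theorem, nor the Monge-Amp\`ere equation. The proof of necessity applies to the whole space as well.
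\end{abstract}

\maketitle

Let $B$ be the open ball $B_R=\{|x|<R\}$ of $\rr^d$. This note is about the Neumann problem
\begin{equation}\label{eq}
\frac{\partial u_t}{\partial t}=\Delta f(u_t)\quad\text{in } B,\qquad
\frac{\partial u_t}{\partial \eta}=0\quad\text{on }\partial B,\qquad t>0,
\end{equation}
where $f\in C([0,\infty))\cap C^2((0,\infty))$ is increasing and $f(0)=0$. For a positive $u_0\in C^2(\bar B)$ it has a unique weak solution, see \cite[Chap.~11]{Vaz}, with the following standard properties:
\begin{enumerate}
\item[i)] $u\in C([0,\infty),L^1(B))$ and $\min u_0\le u_t\le\max u_0$;
\item[ii)] $\nabla f(u)\in L^2((0,\tau)\times B)$ for all $\tau>0$, and for all Lipschitz $\chi$ and all $s,t\ge0$
\begin{equation}\label{weak}
\int_B\chi\,(u_t-u_s)=-\int_s^t\!\!\int_B\nabla\chi\cdot\nabla f(u_\sigma)\,dx\,d\sigma .
\end{equation}
\end{enumerate}
The Wasserstein distance between two densities $u,v$ of equal mass is given by
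$$
W_2^2(u,v)=\min_\pi\iint|x-y|^2\,d\pi(x,y),
$$
the minimum being over the measures $\pi$ with marginals $u$ and $v$. The question is for which $f$ the solutions satisfy
\begin{equation}\label{contraction}
W_2(u_t,v_t)\le W_2(u_0,v_0),\qquad t\ge0 .
\end{equation}
The answer is the condition found by R.~J.~McCann \cite{McC} for the displacement convexity of the associated entropy:
\begin{equation}\label{condition}
g(r):=r^{-1+1/d}f(r)\quad\text{is nondecreasing on }(0,\infty).
\end{equation}

Its sufficiency goes back to F.~Otto \cite{Otto} and is part of the theory of gradient flows \cite{AGS}. That theory relies on displacement convexity, which is obtained from Alexandrov's theorem and the almost everywhere Monge-Amp\`ere equation. The Eulerian proof of F.~Otto and M.~Westdickenberg \cite{OW}, see also \cite{DS} and the recent variant in \cite{HL}, avoids optimal maps. In exchange it needs a dynamic formulation of $W_2$, smooth approximate geodesics, and the smooth dependence of solutions on a parameter.

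F.~Bolley and J.~A.~Carrillo \cite{BC} proved necessity and, following \cite{BGG}, gave a direct proof of sufficiency, presented informally in \cite[Sect.~6]{FP}. They differentiate $W_2^2$ in time, integrate by parts, and apply the arithmetic-geometric inequality to the Hessian of the optimal potential. This computation rests on L.~Caffarelli's $C^{2,\alpha}$ regularity up to the boundary \cite{Caf}. For necessity they regularize two concentric uniform distributions and follow the fluxes as they concentrate on spheres. Their result is the following.

\begin{theorem}[Bolley-Carrillo]\label{theo}
Let $f$ be as above and $R>0$. Then \eqref{condition} holds if and only if \eqref{contraction} holds for every two solutions of \eqref{eq} whose initial data are positive, $C^2$ on $\bar B$ and of equal mass.
\end{theorem}

We keep the outline and the test data of \cite{BC}, and simplify both halves. For sufficiency, all that is needed of the optimal potential is a lower bound on its Laplacian, and we obtain it by comparison with the solution of a Poisson equation on a small ball. The arithmetic-geometric inequality is then applied to this smooth solution instead of the potential. The device is the contact set argument of Alexandrov, Bakelman and Pucci, as used in X.~Cabr\'e's proof of the isoperimetric inequality \cite{Cab}. For necessity, we test the equation against two explicit smooth functions with compact support. No derivative then falls on the densities, and the passage to uniform distributions is by dominated convergence.

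Since this second argument asks for no smoothness of the solutions, it also gives the converse on the whole space, which is only formal in \cite{BC}.

\begin{corollary}\label{coro}
Let $f$ be as above. Assume that \eqref{contraction} holds for the bounded weak solutions $u,v\in C([0,\infty),L^1(\rr^d))$ of $\partial_tu=\Delta f(u)$ on $\rr^d$, whenever $u_0$ and $v_0$ are bounded probability densities with compact support. Then \eqref{condition} holds.
\end{corollary}

The opposite implication on $\rr^d$ is known, see \cite[Cor.~2]{BC}.

\medskip

Let us state the one result on optimal transport that we use. To continuous functions $\varphi,\psi$ such that $\varphi(x)+\psi(y)\ge x\cdot y$ on $\bar B\times\bar B$ we associate
$$
\Phi(x)=\tfrac12|x|^2-\varphi(x),\qquad \Psi(y)=\tfrac12|y|^2-\psi(y).
$$
Then $\Phi(x)+\Psi(y)\le\frac12|x-y|^2$, so that for all densities $u,v$ on $B$ of equal mass
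\begin{equation}\label{dual}
\int\Phi\,u+\int\Psi\,v\le\frac12W_2^2(u,v).
\end{equation}
\emph{Kantorovich duality} \cite[Th.~5.10]{Vil} says that, given $u$ and $v$, equality holds for some pair with
$$
\varphi(x)=\max_{|y|\le R}\,\{x\cdot y-\psi(y)\},\qquad \psi(y)=\max_{|x|\le R}\,\{x\cdot y-\varphi(x)\}.
$$
These formulas extend $\varphi$ and $\psi$ to convex $R$-Lipschitz functions on $\rr^d$, which we call optimal potentials. If $\pi$ is an optimal coupling, then $\varphi(x)+\psi(y)=x\cdot y$ holds $\pi$-a.e. Convex functions being differentiable a.e., we get Brenier's relations \cite{Bre}
\begin{equation}\label{brenier}
y=\nabla\varphi(x),\qquad x=\nabla\psi(y)\qquad\text{for $\pi$-a.e. }(x,y).
\end{equation}
In particular $\nabla\varphi$ pushes $u$ forward to $v$, which we write $\nabla\varphi\#u=v$.

\bigskip

{\bf Proof of Theorem \ref{theo}.}

We begin with {\it sufficiency}. In Steps 1 and 2, $u$ and $v$ are positive continuous functions on $\bar B$ of equal mass, $\varphi$ is an optimal potential and $T=\nabla\varphi$. We put $\varphi_\eps=\varphi*\rho_\eps$, where $\rho_\eps\geq 0$ is a standard mollifier supported in $B_\eps$.

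\vskip9pt

{\bf Step 1: A lower bound on the Laplacian.-} We claim that, at every $x_0\in B$ where $\varphi$ is differentiable,
\begin{equation}\label{laplacian}
\liminf_{\eps\to0}\Delta\varphi_\eps(x_0)\ge d\,\Big(\frac{u(x_0)}{v(T(x_0))}\Big)^{1/d}.
\end{equation}
Let $c>0$ and $m>v(T(x_0))$ be such that $c^dm<u(x_0)$. The gradient of a convex function is continuous on the set where it exists. Hence $x_0$ has an open neighbourhood $N\subset B$ on which $u>c^dm$ and, almost everywhere, $v\circ T<m$.

Take an open ball $D$ with $\bar D\subset N$. Let $q\in C(\bar D)\cap C^\infty(D)$ be the solution, given by Poisson's integral, of
$$
\Delta q=dc\quad\text{in }D,\qquad q=\varphi\quad\text{on }\partial D .
$$
We show that the open set $S=\{x\in D:\varphi(x)>q(x)\}$ is empty. If $\varphi$ is differentiable at $x\in S$ and $y=T(x)$, then by convexity
$$
q(z)-y\cdot z=\varphi(z)-y\cdot z\ge\varphi(x)-y\cdot x>q(x)-y\cdot x\qquad\text{for all }z\in\partial S .
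$$
So $z\mapsto q(z)-y\cdot z$ attains its minimum over $\bar S$ inside $S$, and therefore
$$
y\in\nabla q(\Gamma),\qquad\text{where }\ \Gamma=\{z\in S:\nabla^2q(z)\ge0\}.
$$
Thus $T$ sends almost every point of $S$ into the Borel set $A=\nabla q(\Gamma)\cap\{v<m\}$. On $\Gamma$ we have $0\le\det\nabla^2q\le c^d$ by the arithmetic-geometric inequality. If $S$ were not empty, $T\#u=v$ and the area formula for the smooth map $\nabla q$ would give the contradiction
$$
c^dm\,|S|<\int_Su\le\int_Av\le m\,|\nabla q(\Gamma)|\le m\int_\Gamma\det\nabla^2q\le c^dm\,|S| .
$$

Hence on each such $D$ the function $\varphi-c|x|^2/2$ lies below the harmonic function with the same boundary values. That is, it is subharmonic in $N$. Its mollifications inherit the sub-mean value property near $x_0$, so $\Delta\varphi_\eps(x_0)\ge dc$ for small $\eps$. Letting $c^d$ increase to $u(x_0)/v(T(x_0))$ proves \eqref{laplacian}.

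\vskip9pt

{\bf Step 2: Integration by parts.-} Let $P\in H^1(B)$ be nonnegative. Since $|\nabla\varphi_\eps|\le R$, we have $(x-\nabla\varphi_\eps)\cdot x\ge0$ on $\partial B$, and Green's formula yields
$$
\int_B\nabla P\cdot(x-\nabla\varphi_\eps)\ge\int_BP\,(\Delta\varphi_\eps-d).
$$
As $\eps\to0$, $\nabla\varphi_\eps\to T$ boundedly and a.e. Moreover $\Delta\varphi_\eps\ge0$, so Fatou's lemma and \eqref{laplacian} give
\begin{equation}\label{key}
\int_B\nabla P\cdot\nabla\Phi\ge d\int_BP\,\Big[\Big(\frac{u}{v\circ T}\Big)^{1/d}-1\Big].
\end{equation}
If $f(u)\in H^1(B)$, we may take $P=f(u)$. By \eqref{brenier} and the definition of $g$, \eqref{key} then reads
$$
\int_B\nabla f(u)\cdot\nabla\Phi\ge d\iint g(u(x))\,\big[v(y)^{-1/d}-u(x)^{-1/d}\big]\,d\pi(x,y).
$$
If also $f(v)\in H^1(B)$, we exchange the roles of $u$ and $v$ and add. Under \eqref{condition} this gives
\begin{multline}\label{monotone}
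\int_B\nabla f(u)\cdot\nabla\Phi+\int_B\nabla f(v)\cdot\nabla\Psi\\
\ge d\iint\big[g(u(x))-g(v(y))\big]\big[v(y)^{-1/d}-u(x)^{-1/d}\big]\,d\pi(x,y)\ge0,
\end{multline}
because the two brackets never have opposite signs.

\vskip9pt

{\bf Step 3: Decay of $W_2$.-} Assume \eqref{condition} and let $u_t,v_t$ be solutions as in the theorem. For a.e.\ $t$ they are positive and continuous on $\bar B$, with $f(u_t),f(v_t)\in H^1(B)$. (The solutions are classical in \cite{BC}. Continuity holds even if $f'$ is allowed to vanish: for $d\ge2$, \eqref{condition} forces $f'>0$, so that the equation is uniformly parabolic; for $d=1$, $H^1$ functions and $f^{-1}$ are continuous.)

Let $F(t)=\frac12W_2^2(u_t,v_t)$, and let $\Phi_t,\Psi_t$ come from optimal potentials for $(u_t,v_t)$. With this pair, \eqref{dual} is an equality at time $t$ and an inequality at any other time $s$. So by \eqref{weak}
$$
F(t)-F(s)\le-\int_s^t\!\!\int_B\big(\nabla f(u_\sigma)\cdot\nabla\Phi_t+\nabla f(v_\sigma)\cdot\nabla\Psi_t\big)\,dx\,d\sigma,\qquad s,t\ge0 .
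$$
As $|\nabla\Phi_t|,|\nabla\Psi_t|\le2R$ and $s,t$ can be exchanged, $F$ is absolutely continuous on bounded intervals of $[0,\infty)$. Almost every $t$ is a point of differentiability of $F$ and a Lebesgue point of the $L^2(B)$-valued map $\sigma\mapsto(\nabla f(u_\sigma),\nabla f(v_\sigma))$. For such $t$ we divide by $t-s$ and let $s\uparrow t$. Then \eqref{monotone} gives $F'(t)\le0$ a.e., and \eqref{contraction} follows.

\bigskip

We come to {\it necessity}, for which only the elementary inequality \eqref{dual} is needed.

\vskip9pt

{\bf Step 4: A local dilation.-} Let $a=R/2$ and fix $\theta\in C_c^\infty(B)$ equal to $|x|^2/2$ on $B_a$. For $\lambda>1$ close to $1$, the function
$$
\varphi(x)=\tfrac12|x|^2+(\lambda-1)\,\theta(x)
$$
is uniformly convex on $\rr^d$. So $T=\nabla\varphi$ is a smooth diffeomorphism of $\rr^d$ with inverse $\nabla\psi$, where $\psi$ is the Legendre transform of $\varphi$. We have $\varphi(x)+\psi(y)\ge x\cdot y$ for all $x,y\in\rr^d$, with equality if $y=T(x)$. Off the support of $\theta$, $T$ is the identity, and hence $\psi(x)=|x|^2/2$. It follows that $T(B)=B$ and $\Phi,\Psi\in C_c^\infty(B)$. Finally $T(x)=\lambda x$ on $B_a$, so
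\begin{equation}\label{explicit}
\Delta\Phi=d\,(1-\lambda)\quad\text{on }B_a,\qquad\Delta\Psi=d\,(1-\lambda^{-1})\quad\text{on }B_{\lambda a}.
\end{equation}

Let $u_0$ be smooth and positive on $\bar B$. Then so is $v_0=T\#u_0=(u_0/\det\nabla T)\circ T^{-1}$, which has the same mass. By \eqref{dual} and \eqref{contraction},
$$
\int\Phi\,u_t+\int\Psi\,v_t\le\frac12W_2^2(u_0,v_0)\le\frac12\int|x-T(x)|^2u_0=\int\Phi\,u_0+\int\Psi\,v_0 .
$$
By \eqref{weak} and i), the left-hand side is $C^1$ in $t\ge0$, with derivative $\int f(u_t)\Delta\Phi+\int f(v_t)\Delta\Psi$. It is maximal at $t=0$, whence
\begin{equation}\label{test}
\int f(u_0)\,\Delta\Phi+\int f(v_0)\,\Delta\Psi\le0 .
\end{equation}

\vskip9pt

{\bf Step 5: Uniform densities.-} Given $r>0$, let $u_0$ converge boundedly and a.e.\ to $r\,\mathbf 1_{B_a}$. Then $v_0$ converges in the same way to $r\lambda^{-d}\,\mathbf 1_{B_{\lambda a}}$. Since $f(0)=0$, dominated convergence in \eqref{test} and \eqref{explicit} give
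$$
d\,|B_a|\,(\lambda-1)\,\big[\lambda^{d-1}f(r\lambda^{-d})-f(r)\big]\le0 ,
$$
that is, $g(r\lambda^{-d})\le g(r)$. Letting $\lambda\downarrow1$ we find $g'(r)\ge0$ for every $r>0$, which is \eqref{condition}.
\hfill$\Box$

\bigskip

{\bf Proof of Corollary \ref{coro}.}

Given $r>0$, choose $a$ with $r|B_a|=1$ and define $T,\Phi,\Psi$ as in Step 4 with $R=2a$. Take directly $u_0=r\,\mathbf 1_{B_a}$ and $v_0=T\#u_0=r\lambda^{-d}\,\mathbf 1_{B_{\lambda a}}$. Inequality \eqref{dual} holds on $\rr^d$ for this pair $\Phi,\Psi$. The solutions are bounded and continuous in $L^1$, and $\Phi,\Psi$ are smooth with compact support. So \eqref{test} follows as before, and the computation of Step 5 gives $g'(r)\ge0$.
\hfill$\Box$

\medskip

\begin{remark}
Inequality \eqref{key} is not new. It is usually derived from Alexandrov's theorem, McCann's almost everywhere Monge-Amp\`ere equation \cite{McC}, and the comparison of the pointwise and distributional Laplacians, as in \cite{CNV}. Step 1 replaces these three ingredients. It is close to the classical proof that Alexandrov solutions of the Monge-Amp\`ere equation are viscosity solutions \cite[Sect.~1.3]{Gut}. Step 3 is the usual envelope argument for differentiating a maximum; compare \cite[Th.~5.24]{San}. A lower bound on the transport cost which is exact at $t=0$, as in Step 4, is also used by F.~Huang and Z.~Liu \cite[Sect.~3]{HL}, who work with radial quantiles to disprove $W_p$ contraction for the porous medium equation.
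\end{remark}

\begin{remark}
The proof works on any smooth bounded convex domain $\Omega$. The optimal potentials, now defined by maxima over $\bar\Omega$, have their gradients in $\bar\Omega$, and so do their mollifications. Hence the boundary term in Step 2 keeps its sign. Steps 4 and 5 only need a ball contained in $\Omega$.
\end{remark}

\end{document}
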